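# A Complete Colouring Obstruction to Embedding 4-Tangles in the Unknot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krebes showed that a common divisor of the determinants of two closures of a 4-tangle $T$ divides the determinant of every link containing $T$. We extend this obstruction from cyclic groups to all finite groups and determine exactly when the extension succeeds. Outside an explicit family of tangles, $T$ fails to embed in the unknot if and only if a single finite group non-trivially colours every link containing $T$. Inside that family, such a group exists if and only if the values of a certain binary form have a common factor.

## 1. Introduction

A *4-tangle*, or *tangle*, consists of two arcs and possibly some loops, properly embedded in a ball. It *sits inside* a link $L$ if some ball meets $L$ in a copy of it. Krebes [1] proved that if $T$ sits inside $L$, then
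$$\gcd(\det n(T),\det d(T))\ \big|\ \det L,$$
where $n(T)$ and $d(T)$ are the numerator and denominator closures. If a prime $\ell$ divides this gcd, every link containing $T$ has a non-trivial Fox $\ell$-colouring, so $T$ does not sit inside the unknot. If the gcd is $1$ the theorem gives no information. Our purpose is to close this gap.

For a group $G$, a *$G$-colouring* of a link diagram labels the arcs with elements of $G$ so that $z=yx^{-1}y$ at each crossing. Here $y$ labels the overcrossing arc and $x,z$ label the undercrossing arcs. For cyclic $G$ this is a Fox colouring. We call a finite group $G$ a *witness* for $T$ if every link containing $T$ has a non-constant $G$-colouring. As in Krebes's theorem, finitely many closures suffice to check this.

**Theorem 1 (Version 2).** *Let $G$ be a group of finite order $r$. Choose one rational closure of $T$ for each point of the projective line over $\mathbf Z/r$. If each has a non-constant $G$-colouring, then $G$ is a witness for $T$.*

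Version 1, in Section 3, contains Krebes's theorem as an abelian case.

Our main result is the converse. It sets aside the tangles we call *chains*, whose double branched cover is built from a solid torus by attaching cable spaces one after another. Chains arise when one starts with a rational tangle and adds rational tangles one at a time, rotating between additions.

**Theorem 2 (Version 1).** *Suppose $T$ is not a chain. Then $T$ fails to sit inside the unknot if and only if $T$ has a witness.*

To a chain we attach a product $\Phi$ of integer linear forms in two variables. One factor is the determinant of the rational closure.

**Theorem 3.** *A chain has a witness if and only if the values of $\Phi$ have a common prime factor. It sits inside the unknot if and only if $\Phi$ takes the value $1$ or $-1$.*

Together these theorems say, for every tangle, whether a witness exists. Section 10 gives a tangle whose two determinants are $34$ and $33$ and for which $PSL(2,11)$ is a witness. Section 11 proves a version of Theorem 2 for hyperbolic tangles with two-bridge links in place of the unknot.

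Krebes's theorem has been extended in several ways. Ruberman [2] showed that torsion in the homology of branched covers persists. Krebes, Silver and Williams [3] and Przytycki, Silver and Williams [4] treated $2n$-tangles, Alexander polynomials and skein ideals. The closest work uses colourings with the same colour at all four endpoints. These were suggested by Silver in [1] and developed in [5], [6] and [7]. Kauffman and Lopes [7] point out tangles to which such colourings do not apply. Ours may vary on the endpoints and may depend on the link. To our knowledge, no converse like Theorem 2 was known for any of these obstructions.

Geometric criteria are known. It is classical that $T$ sits inside the unknot exactly when its double branched cover is a knot exterior in $S^3$. Nogueira and Salgueiro [8] give another criterion and settle the Montesinos tangles. By residual finiteness, each link other than the unknot is coloured by *some* finite group. The content of Theorem 2 is that one group serves for all links containing $T$. Example 1 shows that this uniformity is not automatic.

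To prove Theorem 2 we cut the double branched cover into geometric pieces. We construct finite quotients of the pieces with prescribed kernels on the boundary tori, and glue them by Hempel's method [9]. This gives Proposition 2: every subgroup of finite index in the boundary group that has no short vectors dies in a non-trivial finite quotient. The short vectors determine only finitely many Dehn fillings, and these are treated one at a time.

## 2. Tangles, Closures and Covers

All 3-manifolds are compact, connected and orientable.

We use the sum $T+T'$, the quarter turn $T^*$ and the unreduced fraction $f(T)=p/q$ of [1]. Here $|p|=\det n(T)$ and $|q|=\det d(T)$. One has $f(T^*)=-q/p$, and $f(T+T')$ is the sum of $f(T)$ and $f(T')$ taken over the product of their denominators.

For coprime $a,b$, let $R(a/b)$ be the rational tangle with fraction $a/b$. For $\alpha=(a,b)$, the *rational closure* $T(\alpha)$ is $n(T+R(a/b))$. Thus
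$$\det T(\alpha)=|pb+qa|. \tag{1}$$

**Notation.** We write $\pi(L)$ for the fundamental group of the double cover of $S^3$ branched over $L$. Its abelianization has order $\det L$, with $0$ standing for infinity. We write $M_T$ for the double cover of the ball branched over $T$.

If $M$ is any 3-manifold bounded by one torus, put $P=H_1(\partial M)\cong\mathbf Z^2$. The intersection number on $P$ is $u\cdot v$, and $M(\alpha)$ is the Dehn filling along a primitive $\alpha\in P$. In a suitable basis, $M_T(\alpha)$ is the double branched cover of $T(\alpha)$ [10].

We use the following results. See [11] for (A) and (B), which rest on Perelman's geometrization theorem.

**(A)** Fundamental groups of 3-manifolds are residually finite [9]. A closed simply connected 3-manifold is $S^3$. The only link with double branched cover $S^3$ is the unknot [12].

**(B)** An irreducible 3-manifold bounded by an incompressible torus can be cut along incompressible tori into pieces that are Seifert fibred or have finite-volume hyperbolic interior. No piece is a solid torus or $T^2\times I$.

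**(C)** Let $\Delta(n_1,\dots,n_t)=\langle y_1,\dots,y_t\mid y_i^{n_i},\ y_1\cdots y_t\rangle$. If at least three $n_i$ exceed $1$, this group is residually finite and $y_i$ has order $n_i$. If $\sum(1-1/n_i)>2$, it is a cocompact Fuchsian group.

## 3. Colourings by a Group

Wada [13] showed that the arcs and crossing relations of a diagram of $L$, with one arc set equal to $1$, present $\pi(L)$. Multiplying all colours on the left by one element preserves the relations. Hence $L$ has a non-constant $G$-colouring exactly when
$$c_G(L):=|\mathrm{Hom}(\pi(L),G)|>1.$$

**Theorem 1.**

**Version 1.** *Suppose $T$ sits inside $L$. There are a rational closure $T(\alpha)$ and a positive integer $k$ dividing $\det L$ such that $c_G(T(\alpha))\le c_G(L)$ for every group $G$ all of whose elements are $k$-th powers.*

**Version 2.** *Let $G$ have finite order $r$. If $c_G(T(\alpha))>1$ for one primitive $\alpha$ over each point of $\mathbf P^1(\mathbf Z/r)$, then $G$ is a witness for $T$.*

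The proof is an algebraic form of the familiar device of pinching a 3-manifold onto a solid torus.

**Proof.** Write the double branched cover of $L$ as $M\cup M'$, with $M=M_T$. The restriction $H^1(M';\mathbf Q)\to H^1(\partial M';\mathbf Q)$ has rank one. So there is a surjection $\psi:\pi_1M'\to\mathbf Z$ that does not vanish on $P$. Choose a basis $\alpha,\beta$ of $P$ with $\psi(\alpha)=0$ and $\psi(\beta)=k>0$.

Modulo $k$ the map $\psi$ vanishes on $P$. It therefore extends by zero to a surjection $\pi(L)\to\mathbf Z/k$, and $k$ divides $\det L$.

Let $\rho:\pi_1M\to G$ kill $\alpha$, and choose $u\in G$ with $u^k=\rho(\beta)$. The homomorphism $\gamma\mapsto u^{\psi(\gamma)}$ on $\pi_1M'$ agrees with $\rho$ on $P$. So $\rho$ extends to $\pi(L)$. This proves Version 1.

In Version 2, every homomorphism $\pi_1M\to G$ kills $rP$. It kills $\alpha$ exactly when it kills $\mathbf Z\alpha+rP$, and this subgroup depends only on the class of $\alpha$ in $\mathbf P^1(\mathbf Z/r)$. Hence $c_G(T(\alpha))>1$ for all $\alpha$. If $k$ is prime to $r$, Version 1 applies. Otherwise a prime $\ell$ divides both, and $\pi(L)\to\mathbf Z/k\to\mathbf Z/\ell\subset G$ is non-trivial. ∎

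**Remark 1.** Suppose $\det L\ne0$ and take $G=\mathbf Z[1/\ell]/\mathbf Z$ for a prime $\ell$. Then $c_G(L)$ is the $\ell$-part of $\det L$. Version 1, applied for every $\ell$, gives $\det T(\alpha)\mid\det L$. By (1) this yields Krebes's theorem.

If $\gcd(p,q)=1$, some rational closure has determinant $1$, so its group is perfect. Thus Krebes's theorem accounts for exactly those tangles that have a solvable witness.

**Definition 1.** A finite group $G$ is a *witness* for a 3-manifold $M$ if the fundamental group of every closed 3-manifold containing $M$ has a non-trivial homomorphism to $G$.

A witness for $M_T$ is a witness for $T$. The proof above used only that $M$ and $M'$ are bounded by a torus. So $G$ is a witness for such an $M$ as soon as every $\pi_1M(\alpha)$ maps non-trivially to $G$.

## 4. Lattices

A *lattice* is a subgroup of finite index in the first homology of a torus. A statement holds for *all long* lattices if it holds for every lattice missing some fixed finite set of non-zero vectors. It then holds for $eP$ whenever $e$ is large.

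**Definition 2.** Let $X$ be bounded by tori with homology groups $P_0,\dots,P_k$. A tuple of lattices $\Lambda_j\subset P_j$ is *realized* if some homomorphism from $\pi_1X$ to a finite group has kernel exactly $\Lambda_j$ on each $P_j$.

If $M$ is bounded by one torus, put $\Gamma(M,\Lambda)=\pi_1M/\langle\!\langle\Lambda\rangle\!\rangle$. The lattice $\Lambda$ is *good* if $\Gamma(M,\Lambda)$ has a non-trivial finite quotient.

A realized lattice other than $P$ is good.

**Lemma 1.** *Let $M=X\cup M_1\cup\dots\cup M_k$, where $M_j$ is bounded by the $j$-th torus of $X$. Suppose we are given homomorphisms from $\pi_1X$ and from each $\pi_1M_j$ to finite groups, with the same kernel on each common torus. Then there is a homomorphism from $\pi_1M$ to a finite group whose restriction to each piece has the given kernel.*

**Proof.** This is Hempel's argument [9]. The images form a tree of finite groups, and $\pi_1M$ maps to the fundamental group of that tree of groups. This group is virtually free, hence residually finite. Take a finite quotient in which all the vertex groups embed. ∎

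**Lemma 2.** *If for some $r\ge1$ the lattice $\mathbf Z\alpha+rP$ is good for every primitive $\alpha$, then $M$ has a witness.*

**Proof.** These lattices have index $r$, so there are finitely many. For each one choose a non-trivial finite quotient of $\Gamma(M,\Lambda)$. Every $\pi_1M(\alpha)$ maps non-trivially to the product of these quotients. ∎

**Lemma 3.** *Let $B=\{t_1\alpha_1,\dots,t_s\alpha_s\}$, with $t_i\ge1$ and $\alpha_i$ primitive. Let $n\geq1$ and $r=nt_1\cdots t_s$. Every lattice of index $r$ either misses $B$ or lies in some $\mathbf Z\alpha_i+nP$.*

**Proof.** If $t_i\alpha_i$ and $v$ lie in a lattice of index $r$, then $r$ divides $t_i\alpha_i\cdot v$. So $n$ divides $\alpha_i\cdot v$, which says that $v\in\mathbf Z\alpha_i+nP$. ∎

## 5. Hyperbolic Pieces

In this section $X$ has finite-volume hyperbolic interior $\mathbf H^3/\Gamma$, with cusp groups $P_0,\dots,P_k$. We use three theorems.

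**(D)** (Cooper and Futer [14, Theorem 1.1].) Any two planes at positive distance in $\mathbf H^3$ are separated by a lift of a closed immersed quasi-Fuchsian surface in $\mathbf H^3/\Gamma$. In particular, any two distinct points at infinity are separated by the limit circle of a closed quasi-Fuchsian surface subgroup of $\Gamma$. Such a subgroup acts cocompactly on the convex hull of its limit circle.

**(E)** (Osin [15, Theorem 1.1].) Let $S\subset\Gamma$ be finite. For all long lattices $\Lambda_j\subset P_j$, the group $\overline\Gamma=\Gamma/\langle\!\langle\Lambda_0,\dots,\Lambda_k\rangle\!\rangle$ is word-hyperbolic, each $P_j/\Lambda_j$ embeds in it, and $S$ maps injectively to it.

**(F)** (Agol [16], Haglund and Wise [17].) A word-hyperbolic group acting properly and cocompactly on a CAT(0) cube complex is virtually special, and hence residually finite.

The next lemma is the cubulation of Einstein and Groves [18], which follows Bergeron and Wise [19]. We give a proof because we need the exact stabilizers. They will let us use all long lattices, with no divisibility condition.

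**Lemma 4.** *The group $\Gamma$ acts cocompactly on a CAT(0) cube complex $Z$ in which cubes of positive dimension have trivial stabilizer. The non-trivial vertex stabilizers are exactly the conjugates of the $P_j$.*

**Proof.** *The walls.* There is a compact set $D\subset\mathbf H^3$ that meets a translate of every geodesic line. The lines meeting $D$ form a compact set, and having endpoints separated by a given circle is an open condition. By (D) there is therefore a family $\mathcal W$ of limit circles, made up of finitely many $\Gamma$-orbits, that separates every pair of distinct points at infinity.

The convex hulls of these circles form a locally finite family, and they project into a compact part of $\mathbf H^3/\Gamma$. So no circle of $\mathcal W$ meets the dense set $\Omega$ of parabolic fixed points. It follows that no parabolic element preserves a circle of $\mathcal W$.

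A line whose endpoints are separated by a circle meets the hull of that circle. A line joining two points of $\Omega$ can meet the hulls only in a compact segment. Hence only finitely many circles separate two given points of $\Omega$, and $\mathcal W$ makes $\Omega$ a space with walls.

Let $Z$ be its dual CAT(0) cube complex [20], [21]. A vertex is a consistent choice of one side of each wall. Each $\xi\in\Omega$ gives a vertex, and any two vertices differ on finitely many walls. When $Z$ has finite dimension, its maximal cubes correspond bijectively to the maximal families of pairwise crossing walls.

*Cocompactness.* If two walls cross, each circle has points on both sides of the other, so their hulls meet. Consider finitely many hulls that meet pairwise, and fix $o\in\mathbf H^3$. Let $H$ be the hull farthest from $o$, and let $x$ be its point nearest to $o$. Let $H'$ be another of the hulls, with nearest point $y$, and take $z\in H\cap H'$.

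The segment $[o,z]$ passes within a universal distance $\delta$ of both $x$ and $y$. After passing $y$ it stays within $\delta$ of $H'$, by convexity. Since $d(o,y)\le d(o,x)$, the point $x$ is within $4\delta$ of $H'$.

The point $x$ projects into a fixed compact set. So, after a translation, all the hulls in the family meet one fixed ball. Families of pairwise crossing walls therefore have bounded size and fall into finitely many orbits. The action is cocompact.

*Stabilizers.* Let $g$ be loxodromic. Some wall separates its fixed points. Let $A$ be the side containing the attracting point, and choose $n$ with $g^n\overline A\subset A$. A vertex fixed by $g$ would choose all of the sides $g^{nj}A$, $j\in\mathbf Z$, or none of them. A point of $\Omega$ lies in $g^{nj}A$ for $j\ll0$ and not for $j\gg0$. These two vertices would differ on infinitely many walls. So $g$ fixes no vertex.

Let $g$ be parabolic with fixed point $\xi$. It fixes the vertex $\xi$. If it fixed another vertex $v$, it would permute the finitely many walls on which $v$ and $\xi$ differ. A power of $g$ would then preserve a wall, which is impossible.

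Distinct points of $\Omega$ give distinct vertices, so the vertex stabilizers are as claimed. An element preserving a cube has a power that fixes all its vertices. Since $\Gamma$ is torsion-free, cubes of positive dimension have trivial stabilizer. ∎

**Proposition 1.** *All long lattices $(\Lambda_0,\dots,\Lambda_k)$ are realized on $X$ by homomorphisms with non-abelian image.*

Dividing a cube complex by the kernel of a filling is a technique of Groves and Manning [22]. Manning and Ruffoni [23] use an argument close to the one below.

**Proof.** Let $K$ be the kernel of $\Gamma\to\overline\Gamma$. By (E) we may assume that $\overline\Gamma$ is word-hyperbolic and non-abelian, and that $K\cap P_j=\Lambda_j$. By Lemma 4, $Z/K$ is a cube complex. We show that it is CAT(0).

Edge loops in $Z/K$ lift to edge paths in $Z$, so the natural homomorphism $K\to\pi_1(Z/K)$ is onto. It kills every element that fixes a vertex, and such elements generate $K$. So $Z/K$ is simply connected.

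By Gromov's criterion, it remains to see that vertex links in $Z/K$ are flag simplicial complexes. Only the links of vertices with non-trivial stabilizer change. Let $\mathcal L$ be the link of the vertex fixed by $P_j$. The corresponding link in $Z/K$ is $\mathcal L/\Lambda_j$.

The group $P_j$ acts freely on the simplices of $\mathcal L$ with finitely many orbits, so $\mathcal L$ is locally finite. Since $P_j$ is abelian, each element moves all vertices in one orbit by the same distance. Hence only finitely many elements move some vertex a distance at most $3$ in the 1-skeleton. Take $\Lambda_j$ to contain no non-zero such element.

Then $\mathcal L/\Lambda_j$ is simplicial. Given pairwise adjacent vertices in it, lift one to a vertex $v$ and the others to neighbours of $v$. If $u,u'$ are two of these neighbours, then $u$ is adjacent to $\lambda u'$ for some $\lambda\in\Lambda_j$. This $\lambda$ moves $u'$ a distance at most $3$, so it is trivial. The lifts are thus pairwise adjacent and span a simplex. So $\mathcal L/\Lambda_j$ is flag.

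Now $\overline\Gamma$ acts on $Z/K$ with finite stabilizers and finitely many orbits of cubes. By (F) it is residually finite. Take a non-abelian finite quotient in which all the finite groups $P_j/\Lambda_j$ embed. ∎

## 6. Seifert Pieces

Let $X$ be Seifert fibred over a planar surface with $k+1$ boundary circles, with exceptional fibres of multiplicities $p_1,\dots,p_m$. Then
$$\pi_1X=\langle h,x_1,\dots,x_m,c_0,\dots,c_k\mid h\text{ central},\ x_i^{p_i}=h^{q_i},\ x_1\cdots x_mc_0\cdots c_k=1\rangle,$$
where $\gcd(p_i,q_i)=1$. The group $P_j$ has basis $h,c_j$.

For a lattice $\Lambda\subset P_0$, let $e$ be the order of $h$ in $P_0/\Lambda$, and let $w$ be the index of $\Lambda+\mathbf Zh$ in $P_0$. Then $\Lambda$ has index $we$, and it has a basis $eh,\ wc_0+sh$ for some $s$.

**Lemma 5.** *If the numbers $p_1,\dots,p_m,w,e,\dots,e$, with $e$ taken $k$ times, satisfy the inequality in (C), then $(\Lambda,eP_1,\dots,eP_k)$ is realized on $X$.*

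**Proof.** Let $E$ be the quotient of $\pi_1X$ by $c_0^wh^s$ and $c_1^e,\dots,c_k^e$. It is the fundamental group of a Seifert fibred 3-orbifold with hyperbolic base. So $h$ has infinite order in $E$ (see [24, Chapter 2]), and $E/\langle h\rangle$ is the Fuchsian group $\Delta=\Delta(p_1,\dots,p_m,w,e,\dots,e)$.

In $E'=E/\langle h^e\rangle$, the image of $P_0$ therefore has order $we$, and the image of each other $P_j$ has order $e^2$. The kernels are exactly $\Lambda$ and $eP_j$.

The group $E'$ is a central extension of $\Delta$ by $\mathbf Z/e$. Pass to a closed orientable surface subgroup of finite index in $\Delta$, and then to an $e$-fold cover of that surface. The class of the extension vanishes there. So $E'$ contains a surface group of finite index and is residually finite. Take a finite quotient in which the images of the $P_j$ embed. ∎

A *cable space* $C$ is the case $m=k=1$. For it we write the relations as $x^p=h^q$ and $xcc'=1$, and the boundary groups as $P=\langle h,c\rangle$ and $P'=\langle h,c'\rangle$.

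The group $Q=H_1(C)$ has a basis $y,c$ with $h=py$ and $x=qy$. Both $P$ and $P'$ embed in $Q$ with index $p$. So multiplication by $p$ in $Q$ defines a map $\tau:P\to P'$, namely
$$\tau(ah+bc)=(pa-qb)h-pbc'. \tag{2}$$
If $\alpha$ is primitive and $\alpha\cdot h$ is prime to $p$, then (2) shows that $\tau\alpha$ is primitive.

**Definition 3.** A manifold $M$ is a *chain* if there are submanifolds $N_0\subset N_1\subset\dots\subset N_m=M$, with $m\ge1$, such that:

- $N_0$ is a solid torus;
- $N_i$ is obtained by attaching a cable space $C_i$ along $\partial N_{i-1}$;
- the meridian of $N_0$ and the fibre of $C_1$ have intersection number at least $2$ in absolute value.

A tangle $T$ is a *chain* if $M_T$ is one.

The chains with $m=1$ are the Seifert spaces over a disc with two exceptional fibres. Every chain is irreducible with incompressible boundary.

## 7. Long Lattices

A manifold $M$ bounded by a torus is a *homology solid torus* if $P\to H_1(M)$ is onto. By duality this is equivalent to $H_1(M)\cong\mathbf Z$, and it implies that some filling of $M$ is a homology sphere. Call $M$ *admissible* if it is an irreducible homology solid torus with incompressible boundary.

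Let $M$ be admissible. Decompose it as in (B), and let $X$ be the piece containing $\partial M$. Every torus in a homology sphere separates it into two homology solid tori. Hence
$$M=X\cup M_1\cup\dots\cup M_k,$$
where $k\ge0$ and each $M_j$ is admissible with fewer pieces.

Suppose $X$ is Seifert fibred. Its base is planar, since a homology sphere contains no Klein bottle and no non-separating torus. Also $m+k\ge2$ by (B). The multiplicities are pairwise coprime. Indeed, if a prime $\ell$ divided $p_1$ and $p_2$, sending $x_1\mapsto1$, $x_2\mapsto-1$ and all other generators to $0$ would give a surjection $\pi_1M\to\mathbf Z/\ell$ that kills $P$. In particular, at most one multiplicity equals $2$. We shall use repeatedly that
$$\tfrac12+\tfrac23+\tfrac67>2. \tag{3}$$

**Lemma 6.** *If $M$ is admissible, then $eP$ is realized on $M$ for every sufficiently large integer $e$.*

For prime $e$ this goes back to Hempel [9].

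**Proof.** By induction on the number of pieces and Lemma 1, it suffices to realize $(eP_0,\dots,eP_k)$ on $X$. If $X$ is hyperbolic, use Proposition 1. If $X$ is Seifert fibred, use Lemma 5 with $w=e\ge7$. The list in that lemma has at least three entries greater than $1$. One of them is $e$ and at most one is $2$, so (3) applies. ∎

**Proposition 2.** *If $M$ is admissible and is not a chain, then all long lattices in $P$ are good.*

**Proof.** We induct on the number of pieces.

*Case 1: $X$ is hyperbolic.* Fix a large $e$. For long $\Lambda$, Proposition 1 realizes $(\Lambda,eP_1,\dots,eP_k)$ on $X$ with non-trivial image. Apply Lemmas 6 and 1.

In the remaining cases $X$ is Seifert fibred.

*Case 2: $k=0$.* Since $M$ is not a chain, $m\ge3$. Then $\Gamma(M,P)=\Delta(p_1,\dots,p_m)$ has a non-trivial finite quotient by (C). So every lattice is good.

*Case 3: $k\ge1$ and $X$ is not a cable space.* By requiring $\Lambda$ to miss enough multiples of $h$, we make the order $e$ of $h$ in $P/\Lambda$ as large as we wish. So assume that $e\ge7$ and that Lemma 6 realizes $eP_j$ on each $M_j$. By Lemma 1 it suffices to realize $(\Lambda,eP_1,\dots,eP_k)$ on $X$.

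Lemma 5 and (3) do this if $m+k\ge3$. They also do it if $(m,k)=(0,2)$ and $w\ge2$. There remains $(m,k)=(0,2)$ with $w=1$. Here $\Lambda$ has basis $eh,\ c_0+sh$, and we use the map to $(\mathbf Z/e)^2$ given by
$$h\mapsto(1,0),\qquad c_0\mapsto(-s,0),\qquad c_1\mapsto(0,1),\qquad c_2\mapsto(s,-1).$$

*Case 4: $X$ is a cable space.* Then $M_1$ is not a chain. Regard $P$ and $P'$ as subgroups of $Q$. If $\Lambda$ is long, so is the lattice $\Lambda\cap P'$ in $P'$. By induction, $\pi_1M_1$ has a non-trivial finite quotient whose kernel $K$ on $P'$ contains $\Lambda\cap P'$.

The map $\pi_1X\to Q/(\Lambda+K)$ kills $\Lambda$. Its kernel on $P'$ is
$$(\Lambda+K)\cap P'=(\Lambda\cap P')+K=K.$$
Lemma 1 now shows that $\Lambda$ is good. ∎

## 8. The Completeness Theorem

**Theorem 2.**

**Version 1.** *A tangle that is not a chain fails to sit inside the unknot if and only if it has a witness.*

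**Version 2.** *A 3-manifold $M$ that is bounded by a torus and is not a chain fails to embed in $S^3$ if and only if it has a witness.*

**Proof.** In both versions a witness clearly prevents an embedding.

For the converse in Version 2, it is enough to assume that no filling of $M$ is $S^3$. If $M$ is not a homology solid torus, then $H_1(M)$ has a non-trivial finite quotient that kills $P$. If $M$ is a reducible homology solid torus, it has a closed connected summand other than $S^3$. By (A), $\pi_1M$ again has a non-trivial finite quotient that kills $P$. In these two cases Lemma 2 applies with $r=1$.

An irreducible $M$ with compressible boundary is a solid torus, which has $S^3$ as a filling. So we may assume that $M$ is admissible.

By Proposition 2 there is a finite set $B=\{t_1\alpha_1,\dots,t_s\alpha_s\}$ such that every lattice missing $B$ is good. By (A), each $\pi_1M(\alpha_i)$ has a non-trivial finite quotient $G_i$. Let $n$ be the product of their orders. The surjection $\pi_1M\to G_i$ kills $\mathbf Z\alpha_i+nP$, so every lattice contained in that one is good. With $r$ as in Lemma 3, every lattice of index $r$ is therefore good. Lemma 2 gives a witness.

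For Version 1, suppose $T$ does not sit inside the unknot. Then no $T(\alpha)$ is the unknot, so by (A) no filling of $M_T$ is $S^3$. By what we have just proved, $M_T$ has a witness, and hence so does $T$. ∎

## 9. Chains

Let $M$ be a chain, with a fixed decomposition as in Definition 3. Let $p_i$ be the multiplicity of $C_i$, and let $\tau_i:H_1(\partial N_i)\to H_1(\partial N_{i-1})$ be the map (2). Let $h_0$ be the meridian of $N_0$. For $i\ge1$, let $h_i$ be the fibre of $C_i$ on $\partial N_i$.

**Definition 4.** For $\alpha\in P$ put
$$\lambda_i(\alpha)=(\tau_{i+1}\cdots\tau_m\alpha)\cdot h_i,\qquad \Phi=\lambda_0\lambda_1\cdots\lambda_m.$$

The factors of $\Phi$ are determinants, in the following sense.

**Lemma 7.** *For primitive $\alpha$, the number $|\lambda_i(\alpha)|$ is the order of the first homology of the manifold obtained from $M(\alpha)$ by replacing $N_i$ with a solid torus of meridian $h_i$. In particular, $|\lambda_0(\alpha)|=\det T(\alpha)$ when $M=M_T$.*

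**Proof.** Let $N=C\cup N'$ with $C$ a cable space. Since $P'$ has index $p$ in $Q$, the group $H_1(N')$ embeds in $H_1(N)$ with index $p$. For $v\in P$ we have $\tau v=pv$ there. So $H_1(N)/\langle v\rangle$ and $H_1(N')/\langle\tau v\rangle$ have the same order. Apply this to $C_m,\dots,C_{i+1}$ in turn. ∎

**Proposition 3.** *Let $\alpha$ be primitive, let $r$ be a positive multiple of $p_1\cdots p_m$, and put $\Lambda=\mathbf Z\alpha+rP$.*

*(i) If $\Phi(\alpha)$ is prime to $r$, then $\Gamma(M,\Lambda)$ is trivial.*

*(ii) If $M$ is a homology solid torus, there is a multiple $n$ of $p_1\cdots p_m$, independent of $\alpha$ and $r$, such that $\Lambda$ is good whenever $n\mid r$ and $\Phi(\alpha)$ is not prime to $r$.*

**Proof.** We induct on $m$, starting with the solid torus $m=0$. There $\Gamma(M,\Lambda)$ is cyclic of order $\gcd(\alpha\cdot h_0,r)$, so both claims hold.

For $m\ge1$ write $M=C\cup M'$, so that $\Phi(\alpha)=(\alpha\cdot h)\,\Phi'(\tau\alpha)$. In the notation of Section 6, $w=\gcd(\alpha\cdot h,r)$ and $e=r/w$.

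Suppose $w=1$. Modulo $\Lambda$, the element $c$ is a power of $h$, so $\pi_1C/\langle\!\langle\Lambda\rangle\!\rangle$ is generated by $h$ and $c'$. It is therefore abelian, and equals $Q/\Lambda=P'/(\Lambda\cap P')$. The lattice $\Lambda\cap P'$ has index $pr$ in $P'$ and contains the primitive vector $\tau\alpha$. Hence it is $\mathbf Z\tau\alpha+prP'$. By van Kampen's theorem,
$$\Gamma(M,\Lambda)\cong\Gamma(M',\mathbf Z\tau\alpha+prP').$$
Since $r$ and $pr$ have the same prime factors, induction proves (i). It also proves (ii) for $w=1$, provided $n$ is a multiple of the integer chosen for $M'$.

It remains to prove (ii) for $w\ge2$. There are three cases.

- If $m=1$, killing $h$ and $c^w$ leaves a triangle group with all three orders at least $2$. So $\Lambda$ is good by (C).
- If a prime $\ell$ divides both $p$ and $w$, map $\pi_1M$ onto $\mathbf Z/\ell$ by sending $x\mapsto1$ and $c\mapsto-1$, and killing $h$ and $\pi_1M'$. This map kills $\Lambda$.
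- Otherwise $M'$ is admissible and $w$ is prime to $p$. Choose $e_0\ge7$ so that Lemma 6 holds on $M'$ for all $e\ge e_0$, and require $p^{e_0}\mid n$. Then $p^{e_0}\mid e$, so $e\ge e_0$. By (3), Lemma 5 realizes $(\Lambda,eP')$ on $C$. Lemma 1 shows that $\Lambda$ is good. ∎

**Theorem 3.** *A chain $T$ has a witness if and only if the values of $\Phi$ have a common prime factor. It sits inside the unknot if and only if $\Phi$ takes the value $1$ or $-1$.*

**Proof.** Suppose a prime $\ell$ divides all values of $\Phi$. If $M_T$ is not a homology solid torus, it has a cyclic witness. Otherwise apply Proposition 3(ii) and Lemma 2 with $r=n\ell$.

Suppose there is no such prime. Let $G$ be any finite group, and put $r=|G|p_1\cdots p_m$. By the Chinese remainder theorem, $\Phi$ takes a unit value at some vector modulo $r$. That vector is non-zero modulo each prime factor of $r$, so it lifts to a primitive $\alpha$. Every homomorphism $\pi(T(\alpha))\to G$ factors through $\Gamma(M_T,\mathbf Z\alpha+rP)$, which is trivial by Proposition 3(i). So $G$ is not a witness.

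If $\Phi(\alpha)=\pm1$, the same argument shows that $\pi(T(\alpha))$ has no non-trivial finite quotient. Then $T(\alpha)$ is the unknot by (A).

Conversely, let $T$ sit inside the unknot. It has no witness, so $M_T$ is a homology solid torus. In Theorem 1 we have $k=1$, and taking $G=\pi(T(\alpha))$ shows that this group is trivial. So no lattice containing $\alpha$ is good. By Proposition 3(ii), $\Phi(\alpha)$ is prime to every positive multiple of $n$. Hence $\Phi(\alpha)=\pm1$. ∎

For sums of two rational tangles, the second assertion is the congruence criterion of [8].

## 10. Two Calculations

For $p\ge2$, the cover of $S+R(q/p)$ is $M_S$ with a cable space of multiplicity $p$ attached. On each boundary torus its fibre is the slope of the denominator closure [10]. That slope is also the meridian of the cover of $R(1/0)$. So the replacement in Lemma 7 amounts to replacing a partial sum by $R(1/0)$, and $\Phi$ can be found by adding fractions.

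**Example 1.** Let $T=R(1/2)+R(1/5)$. Then $f(T)=7/10$ and
$$\Phi(a,b)=\pm b(10a+7b).$$
This never equals $\pm1$, so $T$ does not sit inside the unknot. Up to sign it takes the values $7$ and $3$, so $T$ has no witness. Chains must therefore be excluded from Theorem 2.

**Example 2.** Let $S=R(1/3)+R(2/5)$ and $T=S^*+R(1/3)$. Then
$$f(S)=\frac{11}{15},\qquad f(T)=\frac{-15}{11}+\frac13=\frac{-34}{33}.$$
Krebes's gcd is $1$ for both tangles, so both covers are homology solid tori. Replacing $S$ by $R(1/0)$ changes $f(T)$ to $1/3$. Hence
$$\Phi(a,b)=\pm(33a-34b)(3a+b)\,b.$$
This is always even, so $T$ has a witness. We check that $G=PSL(2,11)$ is one. Let $C$ be the outer cable space, with generators $h,x,c,c'$.

- If $a$ is even, then $\det T(\alpha)$ is even. So $\pi(T(\alpha))$ maps onto $\mathbf Z/2\subset G$.
- If $3a+b$ is even, map $\pi_1M_S$ onto $\Delta(3,5,2)=A_5\subset G$. The kernel on $P'$ is $\mathbf Zh_1+2P'$, which contains $\tau\alpha=3\alpha$. Extend over $C$ by sending $v\in Q$ to the image of $3v\in P'$. The extension kills $\alpha$.
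- If $b$ is even, kill $h$. The filling $M_S(h)$ is the cover of the two-bridge knot $n(S)$, and its group is $\mathbf Z/11$, generated by $c'$. Send
$$c'\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad x\mapsto\begin{pmatrix}-1&-1\\1&0\end{pmatrix}.$$
These have orders $11$ and $3$ in $G$. The image of $c=(c'x)^{-1}$ has order $2$, so $\alpha$ is killed.

By Theorem 1, every link containing $T$ has a non-constant $PSL(2,11)$-colouring.

Colourings that agree at the four endpoints cannot show this, for any group or even any involutory quandle. The group $\Gamma(M_T,P)$ is a perfect quotient of $\pi(n(S))=\mathbf Z/11$, so it is trivial. A colouring represents each meridian by the involution attached to its colour. If the four end colours agree, this representation kills $P$, and hence all of $\pi_1M_T$. All arcs then have the same involution, so the colour never changes along a strand. Since $33$ is odd, $T$ has no loops [1], and the colouring is constant.

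## 11. Two-Bridge Links

Ruberman [2] used non-cyclic homology to keep a tangle out of all two-bridge links. For hyperbolic tangles, the non-abelian form of this obstruction is also complete. We count the unknot and the two-component unlink as two-bridge links.

**Theorem 4.** *Suppose $M_T$ has finite-volume hyperbolic interior. Then $T$ sits inside no two-bridge link if and only if there is a finite group $G$ such that, for every link $L$ containing $T$, some homomorphism $\pi(L)\to G$ has non-cyclic image.*

**Proof.** A link is two-bridge exactly when $\pi(L)$ is cyclic. This follows from geometrization and the classification of involutions of $S^3$, $S^1\times S^2$ and lens spaces [12], [25], [26]. One implication is now clear.

For the other, put $M=M_T$. Every $\pi_1M(\alpha)$ is non-cyclic, finitely generated and residually finite, so it has a non-cyclic finite quotient. Argue as in Theorem 2, using Proposition 1 and choosing the $G_i$ non-cyclic. We obtain an $r$ such that, for each lattice $\Lambda$ of index $r$, the group $\Gamma(M,\Lambda)$ has a non-cyclic finite quotient $G_\Lambda$.

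Let $A_\Lambda$ be the image of $P$ in $G_\Lambda$, and embed it in $A=(\mathbf Z/r)^2$. The amalgam $G_\Lambda*_{A_\Lambda}A$ has a finite quotient in which $G_\Lambda$ embeds. Let $G$ be the product of one such quotient for each $\Lambda$.

Now let $M\cup M'$ be the double branched cover of $L$, and let $\Lambda$ be the kernel of $P\to H_1(M';\mathbf Z/r)$. By Poincaré–Lefschetz duality, the kernel and image of $P/rP\to H_1(M';\mathbf Z/r)$ have the same order. So $\Lambda$ has index $r$.

Since $A$ is an injective $\mathbf Z/r$-module, the map $P/\Lambda\to A_\Lambda\subset A$ extends over $H_1(M';\mathbf Z/r)$. By van Kampen's theorem, $\pi(L)$ maps to the amalgam and then to $G$. The image contains a copy of $G_\Lambda$. ∎

## 12. Further Questions

By Theorem 1, a witness can be found by a search whenever one exists. Our proof gives no bound on its order. How large can the smallest witness be, in terms of the crossing number of $T$?

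We have used throughout that the double branched cover is bounded by a torus. Is there an analogue of Theorem 2 for tangles with six or more endpoints, or for arcs in a solid torus? Taylor [27] has shown that the arc in a solid torus drawn at the end of [1] sits inside no unknot. Does it have a witness?

## References

[1] Krebes, D.: An obstruction to embedding 4-tangles in links. *J. Knot Theory Ramifications*, 8:321–352, 1999.

[2] Ruberman, D.: Embedding tangles in links. *J. Knot Theory Ramifications*, 9:523–530, 2000.

[3] Krebes, D., Silver, D. and Williams, S.: Persistent invariants of tangles. *J. Knot Theory Ramifications*, 9:471–477, 2000.

[4] Przytycki, J., Silver, D. and Williams, S.: 3-manifolds, tangles and persistent invariants. *Math. Proc. Cambridge Philos. Soc.*, 139:291–306, 2005.

[5] Silver, D. and Williams, S.: Virtual tangles and a theorem of Krebes. *J. Knot Theory Ramifications*, 8:941–945, 1999.

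[6] Ameur, K., Elhamdadi, M., Rose, T., Saito, M. and Smudde, C.: Tangle embeddings and quandle cocycle invariants. *Experiment. Math.*, 17:487–498, 2008.

[7] Kauffman, L. and Lopes, P.: The prevalence of persistent tangles. arXiv:1904.05951.

[8] Nogueira, J. and Salgueiro, A.: On embeddings of 2-string tangles into the unknot, the unlink and split links. arXiv:2110.15645.

[9] Hempel, J.: Residual finiteness for 3-manifolds. *Ann. of Math. Stud.*, 111:379–396, 1987.

[10] Montesinos, J.: Surgery on links and double branched covers of $S^3$. *Ann. of Math. Stud.*, 84:227–259, 1975.

[11] Aschenbrenner, M., Friedl, S. and Wilton, H.: *3-Manifold Groups*. European Mathematical Society, 2015.

[12] Waldhausen, F.: Über Involutionen der 3-Sphäre. *Topology*, 8:81–91, 1969.

[13] Wada, M.: Group invariants of links. *Topology*, 31:399–406, 1992.

[14] Cooper, D. and Futer, D.: Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3-manifolds. *Geom. Topol.*, 23:241–298, 2019.

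[15] Osin, D.: Peripheral fillings of relatively hyperbolic groups. *Invent. Math.*, 167:295–326, 2007.

[16] Agol, I.: The virtual Haken conjecture. With an appendix by I. Agol, D. Groves and J. Manning. *Doc. Math.*, 18:1045–1087, 2013.

[17] Haglund, F. and Wise, D.: Special cube complexes. *Geom. Funct. Anal.*, 17:1551–1620, 2008.

[18] Einstein, E. and Groves, D.: Relative cubulations and groups with a 2-sphere boundary. *Compos. Math.*, 156:862–867, 2020.

[19] Bergeron, N. and Wise, D.: A boundary criterion for cubulation. *Amer. J. Math.*, 134:843–859, 2012.

[20] Sageev, M.: Ends of group pairs and non-positively curved cube complexes. *Proc. London Math. Soc.*, 71:585–617, 1995.

[21] Chatterji, I. and Niblo, G.: From wall spaces to CAT(0) cube complexes. *Internat. J. Algebra Comput.*, 15:875–885, 2005.

[22] Groves, D. and Manning, J.: Hyperbolic groups acting improperly. *Geom. Topol.*, 27:3387–3460, 2023.

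[23] Manning, J. and Ruffoni, L.: Incubulable hyperbolic 3-pseudomanifold groups. arXiv:2601.02655.

[24] Boileau, M., Maillot, S. and Porti, J.: *Three-Dimensional Orbifolds and Their Geometric Structures*. Panoramas et Synthèses 15, Société Mathématique de France, 2003.

[25] Tollefson, J.: Involutions on $S^1\times S^2$ and other 3-manifolds. *Trans. Amer. Math. Soc.*, 183:139–152, 1973.

[26] Hodgson, C. and Rubinstein, J. H.: Involutions and isotopies of lens spaces. *Lecture Notes in Math.*, 1144:60–96, 1985.

[27] Taylor, S.: Closures of 1-tangles and annulus twists. arXiv:2506.11226.
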